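\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\uu}{\mathbf u}
\newcommand{\Cu}{\mathcal C_{\mathbf u}}
\newcommand{\Pu}{\mathcal P_{\mathbf u}}
\newcommand{\Ru}{\mathcal R_{\mathbf u}}
\newcommand{\Tu}{T_{\mathbf u}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{identity}{Brlek-Reutenauer Identity}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{A counting proof of the Brlek-Reutenauer identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The identity $2D(\uu)=\sum_{n=0}^{+\infty}\Tu(n)$ was conjectured by Brlek and Reutenauer and proved by Balkov\'a, Pelantov\'a and Starosta. Here $\uu$ is an infinite word with language closed under reversal, $D(\uu)$ is its palindromic defect, and $\Tu(n)=\Cu(n+1)-\Cu(n)+2-\Pu(n+1)-\Pu(n)$ is formed from its factor and palindromic complexities. We give a short proof by counting one set of prefixes in two ways. The proof starts from the definitions, and it treats finite and infinite defect, and periodic and aperiodic words, all at once.
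\end{abstract}

\maketitle

\section{Introduction}

The palindromic defect $D(\uu)$ of an infinite word $\uu$ is tied to its factor complexity $\Cu$ and its palindromic complexity $\Pu$ by the following formula, proposed by Brlek and Reutenauer in~\cite{BrRe}.

\begin{identity}
Put $\Tu(n)=\Cu(n+1)-\Cu(n)+2-\Pu(n+1)-\Pu(n)$. Every infinite word $\uu$ whose language is closed under reversal satisfies
\[
2D(\uu)=\sum_{n=0}^{+\infty}\Tu(n),
\]
where the value $+\infty$ is allowed.
\end{identity}

The case of zero defect is due to Bucci, De Luca, Glen and Zamboni~\cite{BuLuGlZa}, and the periodic case was settled in~\cite{BrRe}. Balkov\'a, Pelantov\'a and Starosta obtained the identity first for uniformly recurrent words~\cite{BaPeSt11} and then in general~\cite{BaPeSt13}. Theirs is the only general proof we know of, and it has two parts. When both sides are finite, their equality is derived from an analogous identity for finite words by means of two bijections. That the two sides are finite simultaneously is shown by studying graphs of special factors and the returns of a factor and its reversal, with periodic words covered by~\cite{BrRe}. The argument also relies on the inequality $\Tu(n)\geq 0$ of Bal\'a\v zi, Mas\'akov\'a and Pelantov\'a~\cite{BaMaPe} and on the description of its equality case.

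We show instead that $D(\uu)$ and $\frac12\sum\Tu(n)$ count the same objects. Let $u^{(i)}$ be the prefix of $\uu$ of length $i$, and let $\overline{x}$ be the reversal of a word $x$. For $i\geq 1$, we say that $x$ is \emph{new at $i$} if $x$ is a suffix of $u^{(i)}$ and neither $x$ nor $\overline{x}$ is a factor of $u^{(i-1)}$. The word $u^{(i)}$ is new at $i$ and the empty word is not. So we may define
\[
s_i=\text{the shortest word which is new at $i$},
\]
and its length satisfies $1\leq |s_i|\leq i$. The identity results from the next two theorems by summing the second one over $n$.

\begin{thm}\label{defect}
For every infinite word $\uu$,
\[
D(\uu)=\#\{i\geq 1 \colon s_i\neq\overline{s_i}\}.
\]
\end{thm}

\begin{thm}\label{summand}
For every infinite word $\uu$ with language closed under reversal and every $n\geq 0$,
\[
\Tu(n)=2\,\#\{i\geq 1 \colon s_i\neq\overline{s_i},\ |s_i|=n+1\}.
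\]
\end{thm}

No earlier result is needed in the proofs, but several earlier ideas are used. Theorem~\ref{defect} is a variant of the observation of Droubay, Justin and Pirillo~\cite{DrJuPi} that appending a letter creates at most one palindrome, namely the longest palindromic suffix. Identifying a factor with its reversal is the basis of the graphs in~\cite{BaMaPe,BuLuGlZa}, and first occurrences of pairs $\{x,\overline{x}\}$ are used in one of the bijections of~\cite{BaPeSt13}. Without reversal, $s_i$ would be the shortest unrepeated suffix of $u^{(i)}$, a classical tool in counting factors; see for instance~\cite{deLuca}. What we add is the use of $s_i$ in place of the longest palindromic suffix. Both detect where the defect grows, but the length of $s_i$ also tells which summand $\Tu(n)$ records the growth.

\section{Preliminaries}

Throughout, $\uu=u_0u_1u_2\cdots$ is an infinite word over a finite alphabet, so that $u^{(i)}=u_0\cdots u_{i-1}$. A \emph{factor} of a word is a finite, possibly empty, block of its consecutive letters. The \emph{reversal} of $x=x_0\cdots x_{n-1}$ is $\overline{x}=x_{n-1}\cdots x_0$, and $x$ is a \emph{palindrome} if $x=\overline{x}$. The language of $\uu$ is \emph{closed under reversal} if the reversal of each factor of $\uu$ is again a factor of $\uu$.

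The \emph{defect} $D(w)$ of a finite word $w$ is $|w|+1$ minus the number of distinct palindromic factors of $w$, the empty word included. Following~\cite{BrHaNiRe}, one puts $D(\uu)=\sup_m D(u^{(m)})$.

We write $\Cu(n)$ for the number of factors of $\uu$ of length $n$ and $\Pu(n)$ for the number of palindromes among them. The \emph{class} of $x$ is the set $\{x,\overline{x}\}$. The number $\Ru(n)$ of distinct classes of factors of length $n$ is the \emph{reflection complexity} of Allouche, Campbell, Li, Shallit and Stipulanti~\cite{AlCaLiShSt}. If the language is closed under reversal, then the factors of length $n$ split into $\Pu(n)$ classes with one element and $\Ru(n)-\Pu(n)$ classes with two elements. In that case, as noted in~\cite{AlCaLiShSt},
\begin{equation}\label{classes}
2\Ru(n)=\Cu(n)+\Pu(n).
\end{equation}

Both theorems rest on the fact that each class is new just once.

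\begin{lemma}\label{once}
For a non-empty factor $x$ of $\uu$, there is exactly one index at which $x$ or $\overline{x}$ is new. It is the least $i$ such that $u^{(i)}$ contains $x$ or $\overline{x}$.
\end{lemma}

\begin{proof}
A factor of $u^{(i)}$ which does not occur in $u^{(i-1)}$ is a suffix of $u^{(i)}$. Hence $x$ or $\overline{x}$ is new at $i$ if and only if $u^{(i)}$ contains one of them and $u^{(i-1)}$ contains neither.
\end{proof}

\section{Proof of Theorem \ref{defect}}

We first identify the palindromes among the words $s_i$.

\begin{lemma}\label{palindromes}
Each non-empty palindromic factor $x$ of $\uu$ equals $s_i$ for exactly one $i$, namely for the least $i$ such that $u^{(i)}$ contains $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{once}, the palindrome $x$ is new at this index $i$ and at no other. If $y$ is a proper suffix of $x$, then $\overline{y}$ is a proper prefix of $x$, and so it occurs in $u^{(i-1)}$. Thus $y$ is not new at $i$, and $x=s_i$.
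\end{proof}

\begin{proof}[Proof of Theorem~\ref{defect}]
By Lemma~\ref{palindromes}, the palindromes in the list $s_1,\ldots,s_m$ are the non-empty palindromic factors of $u^{(m)}$, each listed once. Therefore
\[
D(u^{(m)})=m-\#\{1\leq i\leq m\colon s_i=\overline{s_i}\}=\#\{1\leq i\leq m\colon s_i\neq\overline{s_i}\},
\]
and we take the supremum over $m$.
\end{proof}

\section{Proof of Theorem \ref{summand}}

We now count the words $s_i$ according to their length.

\begin{lemma}\label{lengths}
For every $n\geq 0$,
\[
\#\{i\geq 1\colon |s_i|\leq n\}=\Ru(n)+n-1.
\]
\end{lemma}

\begin{proof}
For $n=0$ both sides vanish, so let $n\geq 1$. Since $|s_i|\leq i$, all $n-1$ indices $i<n$ are counted on the left.

For $i\geq n$, let $x_i$ be the suffix of $u^{(i)}$ of length $n$. If $x_i$ is new at $i$, then $|s_i|\leq n$ by minimality. Conversely, if $|s_i|\leq n$, then $x_i$ contains $s_i$ and $\overline{x_i}$ contains $\overline{s_i}$, so neither occurs in $u^{(i-1)}$ and $x_i$ is new at $i$. The indices $i\geq n$ counted on the left are thus those at which a word of length $n$ is new. By Lemma~\ref{once}, the map $i\mapsto\{x_i,\overline{x_i}\}$ is a bijection from these indices onto the $\Ru(n)$ classes of factors of length $n$.
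\end{proof}

\begin{proof}[Proof of Theorem~\ref{summand}]
By Lemma~\ref{lengths}, exactly $\Ru(n+1)-\Ru(n)+1$ indices $i$ satisfy $|s_i|=n+1$. By Lemma~\ref{palindromes}, the word $s_i$ is a palindrome for exactly $\Pu(n+1)$ of them. Hence
\begin{equation}\label{general}
\#\{i\geq 1\colon s_i\neq\overline{s_i},\ |s_i|=n+1\}=\Ru(n+1)-\Ru(n)+1-\Pu(n+1).
\end{equation}
By~\eqref{classes}, twice the right-hand side equals
\[
\Cu(n+1)+\Pu(n+1)-\Cu(n)-\Pu(n)+2-2\Pu(n+1)=\Tu(n).\qedhere
\]
\end{proof}

Every $s_i$ is non-empty, so the two theorems give
\[
\sum_{n=0}^{+\infty}\Tu(n)=2\,\#\{i\geq 1\colon s_i\neq\overline{s_i}\}=2D(\uu),
\]
whether the set in the middle is finite or infinite. This proves the Brlek-Reutenauer identity.

\begin{example}
For the Thue-Morse word $\uu=0110100110\cdots$, the words $s_1,\ldots,s_{10}$ are
\[
0,\quad 1,\quad 11,\quad 0110,\quad 101,\quad 010,\quad 00,\quad 1001,\quad 0011,\quad 00110.
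\]
The first two units of the defect arise at $i=9$ and $i=10$. Since $|s_9|=4$ and $|s_{10}|=5$, they account for the values $\Tu(3)=10-6+2-2-2=2$ and $\Tu(4)=12-10+2-0-2=2$.
\end{example}

\begin{remark}
Theorem~\ref{summand} contains the inequality $\Tu(n)\geq 0$ of~\cite{BaMaPe}. Moreover, closure under reversal entered only through~\eqref{classes}. Theorem~\ref{defect} and~\eqref{general} therefore show that \emph{every} infinite word over a finite alphabet satisfies
\[
D(\uu)=\sum_{n=0}^{+\infty}\bigl(\Ru(n+1)-\Ru(n)+1-\Pu(n+1)\bigr),
\]
with all summands non-negative.
\end{remark}

\end{document}
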